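\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\x{{\bf x}} \def\y{{\bf y}}
\def\I{{\bf I}} \def\J{{\bf J}}
\def\FF{{\mathcal F}} \def\GG{{\mathcal G}} \def\II{{\mathcal I}}
\def\PP{{\mathcal P}} \def\SS{{\mathcal S}}
\def\ms{\medskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A grid bound for regulatory networks]{A grid bound for the complexity of discrete time regulatory networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
A cell adjusts the production of its proteins by means of genes that switch
one another on and off. Feedback makes the outcome hard to foresee even for a
handful of genes, and one would like to know how many different histories such
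a system can display in a given time. In the discrete time regulatory networks
of~\cite{CFLM,LU} this question has a precise form. Each of $d$ units carries
an expression level, which relaxes at every step towards a target value, and
the targets depend on which levels currently exceed their thresholds. The
number $C(t)$ of on--off histories of length $t$ is the dynamical complexity.

\ms Contraction alone does not keep this number small, since some piecewise
contractions have exponential complexity~\cite{CGMU}. For injective piecewise
contractions of an interval the growth is at most linear (see~\cite{CGM}
and~\cite{CV}). The main theorem of Lima and Ugalde~\cite[Theorem~3.1]{LU}
states that a strongly contracting network on $d$ units satisfies
\[
C(t)\leq 1+c\,(1+c^dt^d).
\]
Their proof, the only one we know of, follows the forward images of the atoms
of the dynamical partition. It groups these images according to their
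projections on each subset of the coordinates, derives a system of recursive
inequalities for the sizes of the groups, and solves this system by a further
induction on the subsets.

\ms We give a proof consisting of one elementary lemma and one induction on
time. The idea is to count the boxes of a grid that is finer than the dynamical
partition. On each coordinate axis we pull the thresholds back by {\it all} the
maps that can act on that coordinate, without asking which of them the network
actually selects. This removes the coupling between the units. It costs little,
because these maps have disjoint images, so that a threshold never has more
than one preimage. For the same range of contraction rates as in~\cite{LU} we
obtain the stronger inequality
\[
C(t)\leq \prod_{i=1}^d(1+p_it),
\]
where $p_i$ is at most the number of units regulated by unit $i$. There are
networks of every size for which equality holds at all times.

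\ms The one--dimensional ingredients are not new. The disjoint images condition
and its verification (Proposition~\ref{p-disjoint}) are taken from~\cite{LU}.
Counting preimages of discontinuities is the standard argument for injective
interval maps, see for instance~\cite[Corollary~7.11]{CV}. The idea closest to
ours is that of Nogueira, Pires and Rosales~\cite{NPR}, who pull back the
discontinuities of an interval map by a common left inverse of a family of
contractions with disjoint images. Grids of parallel hyperplanes, one family
per unit, are also used to count the regions of spiking neural
networks~\cite{SNN}. Our contribution is the observation that the
one--dimensional count can be run on each axis of a coupled network separately,
and that nothing more is needed.

\ms Section~2 fixes the notation, and Section~3 contains the proof together
with its extension to non--affine and time dependent maps. Section~4 expresses
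the bound in terms of the interaction graph, Section~5 shows that it is
attained, and Section~6 discusses its scope. Statements of~\cite{LU} are
numbered as in the arXiv version.

\section{Preliminaries}

\noindent
A network on the units $1,\ldots,d$ is given by a {\it contraction rate}
$a\in[0,1]$ and three $d\times d$ matrices. The {\it interaction matrix} $K$
has entries in $[0,1]$, and each of its columns sums to $1$. The {\it
activation matrix} $s$ has entries in $\{-1,0,1\}$ and vanishes exactly where
$K$ does. The {\it threshold matrix} $T$ has entries in $[0,1]$. Put $H(u)=1$
for $u>0$ and $H(u)=0$ for $u\leq 0$. The dynamics is the iteration of the map
$F:[0,1]^d\to[0,1]^d$ given by
\begin{equation}\label{map}
F(\x)_j:=a\x_j+(1-a)\sum_{i=1}^dK_{i,j}\,H\big(s_{i,j}(\x_i-T_{i,j})\big).
\end{equation}

\subsection{Cuts}
A {\it cut} is a partition of $[0,1]$ into two nonempty intervals, where a
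single point counts as an interval. It has the form $\{[0,\theta),[\theta,1]\}$
or $\{[0,\theta],(\theta,1]\}$, and we call $\theta$ its {\it position}. A cut
{\it separates} two points if they lie in different sides of it. In that case
its position belongs to the closed interval between them.

\ms The left sides of distinct cuts are strictly nested. Hence $m$ distinct
cuts divide $[0,1]$ into $m+1$ intervals, and two points share one of these
intervals exactly when none of the cuts separates them.

\subsection{The complexity}
Each function $u\mapsto H(s_{i,j}(u-T_{i,j}))$ on $[0,1]$ is monotone, so
either it is constant or its two level sets form a cut. For fixed $i$, let
$\Gamma_i$ be the set of cuts obtained as $j$ varies. Let $\PP_i$ be the
resulting partition of $[0,1]$, and put
\[
p_i:=\#\Gamma_i=\#\PP_i-1.
\]
The {\it base partition} is $\PP:=\prod_{i=1}^d\PP_i$. All the Heaviside terms
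in~(\ref{map}) are constant on each of its atoms. The {\it dynamical
partitions} are $\PP^1:=\PP$ and
\begin{equation}\label{partitions}
\PP^{t+1}:=\{\J\cap F^{-1}(\I):\ \J\in\PP,\ \I\in\PP^t\}\setminus\{\emptyset\},
\end{equation}
and the {\it complexity} is $C(t):=\#\PP^t$.

\section{Main Result}

\begin{theorem}[Product upper bound]\label{main}
Given $K$, $T$ and $s$, there is $a_0>0$, depending only on $K$, such that for
all $a\in[0,a_0)$ and all $t\geq1$,
\begin{equation}\label{product}
C(t)\leq\prod_{i=1}^d(1+p_it).
\end{equation}
In particular, with $c:=\max(1,\#\PP-1)$,
\begin{equation}\label{polynomial}
C(t)\leq 1+c\,t^d\leq 1+c\,(1+c^dt^d).
\end{equation}
\end{theorem}

\noindent The constants $a_0$ and $c$ are the ones used in~\cite{LU}. The
maximum in the definition of $c$ matters only when $\PP$ has a single atom.

\subsection{Prerequisites}
Let $\II_j$ be the set of sums $\sum_ie_iK_{i,j}$ with $e\in\{0,1\}^d$. It is
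finite and contains $0$ and $1$. The {\it branches} of unit $j$ are the
self--maps of $[0,1]$ in the family
\[
\FF_j:=\{u\mapsto au+(1-a)\eta:\ \eta\in\II_j\}.
\]
By~(\ref{map}), on an atom of $\PP$ each coordinate moves by a single branch:
\begin{equation}\label{branch}
\begin{array}{l}
\text{for each $\J\in\PP$ and each $j$ there is $f\in\FF_j$}\\
\text{such that $F(\x)_j=f(\x_j)$ for all $\x\in\J$.}
\end{array}
\end{equation}
Let $\delta>0$ be the least distance between two distinct elements of the same
set $\II_j$, over all $j$, and put $a_0:=\delta/(1+\delta)$.

\begin{proposition}[Coordinatewise injectivity]\label{p-disjoint}
If $0\leq a<a_0$, then distinct branches of the same unit have disjoint images.
\end{proposition}

\begin{proof}
The images are intervals of length $a$, and their left endpoints $(1-a)\eta$
are at least $(1-a)\delta>a$ apart.
\end{proof}

\begin{lemma}[Cuts do not multiply]\label{l-cuts}
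Let $\FF$ be a family of continuous monotone self--maps of $[0,1]$ with
pairwise disjoint images, and let $\Gamma$ be a finite set of cuts. There is a
set $\FF^{-1}\Gamma$ of at most $\#\Gamma$ cuts with the following property. If
no cut of $\FF^{-1}\Gamma$ separates $u$ from $v$, then for every $f\in\FF$ no
cut of $\Gamma$ separates $f(u)$ from $f(v)$.
\end{lemma}

\begin{proof}
For $f\in\FF$ and $\{L,R\}\in\Gamma$, the sets $f^{-1}(L)$ and $f^{-1}(R)$ are
complementary intervals, because $f$ is monotone. They form a cut when both are
nonempty. Let $\FF^{-1}\Gamma$ consist of all cuts obtained in this way. It has
the stated property, for if $\{L,R\}$ separates $f(u)$ from $f(v)$, then
$\{f^{-1}(L),f^{-1}(R)\}$ is a cut separating $u$ from $v$.

If both preimages are nonempty, then the interval $f([0,1])$ meets $L$ and $R$,
so it contains the position of $\{L,R\}$. The images being disjoint, this
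happens for at most one $f$. Each cut of $\Gamma$ therefore contributes at most
one cut to $\FF^{-1}\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $0\leq a<a_0$. By Proposition~\ref{p-disjoint}, the lemma applies to each
family $\FF_i$. Define
\[
\Gamma_i^1:=\Gamma_i,\qquad
\Gamma_i^{t+1}:=\Gamma_i\cup\FF_i^{-1}\Gamma_i^t .
\]
Each step adds at most $p_i$ to the number of cuts, so $\#\Gamma_i^t\leq p_it$.
Dividing the $i$--th axis by the cuts of $\Gamma_i^t$, for every $i$, we obtain
a partition $\GG^t$ of the cube into at most $\prod_i(1+p_it)$ boxes. To
prove~(\ref{product}) it suffices to show that every box of $\GG^t$ lies inside
an atom of $\PP^t$.

\ms This holds for $t=1$, since $\GG^1=\PP$. Assume it for $t$, and let $\x$
and $\y$ share a box of $\GG^{t+1}$. As $\Gamma_i\subset\Gamma_i^{t+1}$ for all
$i$, they share an atom of $\PP$. By~(\ref{branch}), for each $i$ there is one
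branch $f\in\FF_i$ with
\[
F(\x)_i=f(\x_i)\quad\text{and}\quad F(\y)_i=f(\y_i).
\]
No cut of $\FF_i^{-1}\Gamma_i^t$ separates $\x_i$ from $\y_i$, so by the lemma
no cut of $\Gamma_i^t$ separates $F(\x)_i$ from $F(\y)_i$. Thus $F(\x)$ and
$F(\y)$ share a box of $\GG^t$, and hence an atom of $\PP^t$.
By~(\ref{partitions}), $\x$ and $\y$ share an atom of $\PP^{t+1}$. This
proves~(\ref{product}).

\ms Finally, $\prod_i(1+p_it)$ is a polynomial of degree at most $d$ with
constant term $1$. Its other coefficients are nonnegative and add up to
$\prod_i(1+p_i)-1=\#\PP-1\leq c$. Since $t\geq1$, this gives~(\ref{polynomial}).
\hfill$\Box$

\subsection{Generalizations}
Let now $\PP=\prod_i\PP_i$ be any product of partitions of $[0,1]$ into
intervals, with $\#\PP_i=p_i+1$. Call a self--map $F$ of the cube {\it
admissible} if~(\ref{branch}) holds for some families $\FF_1,\ldots,\FF_d$,
each made of continuous monotone self--maps of $[0,1]$ with pairwise disjoint
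images. Given a sequence $\SS=(F_t)_{t\geq1}$ of admissible maps, define
$\PP_\SS^t$ as in~(\ref{partitions}), with $F_{t+1}$ in place of $F$.

\begin{theorem}\label{sequence}
For every sequence $\SS$ of admissible maps and every $t\geq1$,
\[
\#\PP^t_\SS\leq\prod_{i=1}^d(1+p_it).
\]
\end{theorem}

\begin{proof}
Let $\Gamma_i$ be the set of the $p_i$ cuts between consecutive atoms of
$\PP_i$. Repeat the preceding proof, using the families of $F_{t+1}$ in the
step from $t$ to $t+1$.
\end{proof}

\noindent The atoms of $\PP_\SS^t$ are the itineraries under
$F_t,F_{t-1},\ldots,F_2$, applied in this order. Since the sequence is
arbitrary, the bound holds for any order of composition. An injective
contraction of $[0,1]$ is continuous and monotone, so Theorem~\ref{sequence}
covers the rectangular piecewise contractions and the compatible sequences
of~\cite[Section~3.3]{LU}, and it does not require the branches to contract.

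\begin{remark}
Injectivity of the individual branches is left implicit
in~\cite[Section~3.3]{LU}, and some hypothesis of this kind is needed. Take
$d=1$, $\PP=\{[0,\frac12],(\frac12,1]\}$, and on both atoms the same branch
\[
f(\tfrac12+u)=\tfrac12+\tfrac14\,u\sin(\log|u|),\qquad f(\tfrac12)=\tfrac12 .
\]
It is a contraction, and the image of any punctured one--sided neighbourhood of
$\frac12$ contains a full neighbourhood of $\frac12$. By induction on the
length, every finite itinerary occurs arbitrarily close to $\frac12$. Hence
$C(t)=2^t$.
\end{remark}

\section{The underlying network}

\noindent
The {\it underlying network} is the directed graph on $\{1,\ldots,d\}$ whose
set of arrows is $A:=\{(i,j):K_{i,j}>0\}$. Write $o_i$ for the number of arrows
leaving $i$. Theorem~\ref{main} yields a bound that depends on this graph only.

\begin{corollary}\label{graph}
If $0\leq a<a_0$, then for all thresholds and signs, and all $t\geq 1$,
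\[
C(t)\leq\prod_{i=1}^d(1+o_it)\leq\Big(1+\frac{\#A}{d}\,t\Big)^d .
\]
\end{corollary}

\begin{proof}
If $(i,j)\notin A$, then $s_{i,j}=0$ and this pair contributes no cut to
$\Gamma_i$. So $p_i\leq o_i$. The second inequality is that of the arithmetic
and geometric means, since $\sum_io_i=\#A$.
\end{proof}

\section{Examples}

\subsection{Circuits}
If the underlying network is a directed cycle, then every $o_i$ equals $1$ and
every $\II_j$ equals $\{0,1\}$. So $a_0=1/2$, and $C(t)\leq(t+1)^d$ for all
$a<1/2$. For a circuit on three vertices with thresholds in $(0,1)$ we have
$c=7$, and $(t+1)^3$ replaces the bound $2401\,t^3+8$
of~\cite[Theorem~3.1]{LU}.

\subsection{Self--inhibitors}
The next example shows that~(\ref{product}) can be an equality, so that the
degree $d$ cannot be lowered in general. It rests on the known relation between
the self--inhibitor and irrational rotations (see~\cite{CFLM,LN}), which we
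rederive.

\begin{proposition}
Let $d\geq1$, $0<a<1/2$, $K={\rm Id}$ and $s=-{\rm Id}$. There is
$\theta\in(0,1)$ such that, for $T=\theta\,{\rm Id}$, we have $C(t)=(t+1)^d$
for all $t\geq1$.
\end{proposition}

\begin{proof}
Fix an irrational $\alpha\in(0,1)$. Let $R$ be the rotation
$\omega\mapsto\omega+\alpha \bmod 1$ of $[0,1)$, and let $\chi$ be the
indicator function of $[0,1-\alpha)$. We use the classical fact that, as
$\omega$ varies, there are exactly $t+1$ words
$(\chi(\omega),\chi(R\omega),\ldots,\chi(R^{t-1}\omega))$, see~\cite{MH}. Put
\[
\psi(\omega):=(1-a)\sum_{k\geq1}a^{k-1}\chi(R^{-k}\omega)\in[0,1],
\]
so that $\psi(R\omega)=a\psi(\omega)+(1-a)\chi(\omega)$. Substituting
$\chi(R^{-k}\omega)=1+\lfloor\omega-k\alpha\rfloor-\lfloor\omega-(k-1)\alpha\rfloor$
and using $\lfloor\omega\rfloor=0$, we get
\[
\psi(\omega)=1+(1-a)^2\sum_{k\geq1}a^{k-1}\lfloor\omega-k\alpha\rfloor .
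\]
The points $k\alpha\bmod1$ are dense, so $\psi$ is strictly increasing. Hence
$\theta:=\psi(1-\alpha)$ lies in $(0,1)$, and
$H(\theta-\psi(\omega))=\chi(\omega)$.

It follows that $g(u):=au+(1-a)H(\theta-u)$ satisfies $g\circ\psi=\psi\circ R$,
and that $g$ has at least $t+1$ itineraries of length $t$. The map $F$ is the
product of $d$ copies of $g$, so $C(t)\geq(t+1)^d$. As $a_0=1/2$ and every
$p_i$ equals $1$, Theorem~\ref{main} gives the reverse inequality.
\end{proof}

\section{Final Remarks}

\noindent
The grid $\GG^t$ takes no account of which atom selects which branch. This is
why the proof is short, and also why it does not recover the smaller degrees
obtained in~\cite[Section~4]{LU} for particular graphs. Those separate results
use information that the grid discards.

\ms The hypothesis $a<a_0$ enters only in counting the cuts. The same grid
refines the dynamical partition for every contraction rate, but once the images
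of the branches overlap, a cut may have several preimages. We make no claim
about the conjecture of~\cite{LU} that the complexity is polynomially bounded
for all $a<1$.

\end{document}
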